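\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Informative simultaneous confidence intervals\\ for all monotone multiple test procedures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brannath, Kluge and Scharpenberg constructed informative simultaneous confidence intervals (SCIs) for graphical Bonferroni tests, at the expense of some rejections. We determine which multiple tests have informative SCIs that reproduce all their decisions. In location models with a positive continuous joint density, these are exactly the monotone tests with familywise error rate control. No step-down structure, consonance, normality or conservativeness is required. The result covers parametric and Simes-based closed tests, $\eps$-edges, $t$-tests and group sequential tests. For normal errors the bounds grow linearly, with a slope that cannot be improved in general. For independent normal estimates we give an explicit formula. Under arbitrary dependence, in contrast, no graphical test that starts with the full level and passes on any of it has compatible informative SCIs. An arbitrarily small reduction of its level restores their existence.
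\end{abstract}

\section{Introduction}

\subsection{Informative simultaneous confidence intervals}

A trial with several confirmatory goals should report effect sizes along with its test decisions, and the two should agree. We consider $m\ge2$ hypotheses $H_j:\theta_j\le0$ and a level $\alpha\in(0,1/2)$. The data are estimates $X=(X_1,\dots,X_m)$ and possibly an auxiliary statistic $A$, such as a variance estimate. Lower bounds $L_j(X,A)\in[-\infty,\infty)$ form a \emph{level-$\alpha$ SCI} if the event that $L_j\ge\theta_j$ for some $j$ always has probability at most $\alpha$. They are \emph{compatible} with a multiple test if it rejects $H_j$ exactly when $L_j\ge0$. We use the following form of Definition~1.1 of \citet{BKS}. Vector inequalities are meant component-wise.

\begin{definition}\label{def:inf}
The bounds are \emph{informative} if, for every $j$ and all data $(x,a)$,
\begin{enumerate}[(a)]
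\item $L_j(x,a)>-\infty$ whenever $L_j\ge0$ can be reached by increasing $x_j$ alone;
\item $x'\ge x$ and $x_j'>x_j$ imply $L_j(x',a)\ge L_j(x,a)$, with strict inequality if $L_j(x,a)>-\infty$.
\end{enumerate}
\end{definition}

\begin{remark}
Condition (a) replaces the reference to gatekeepers, so that it makes sense for any test. For a graphical test it demands a finite bound as soon as $H_j$ has a positive level, initially or from a rejected gatekeeper.
\end{remark}

Compatible bounds for stepwise tests go back to \citet{SKH} and \citet{HH}. \citet{SB08} and \citet{G08} derived them for Bonferroni-based closed tests, and \citet{G12} for procedures related to those of Hochberg and Hommel. Typically, the bound of a rejected hypothesis remains at zero while some other hypothesis is retained. \citet{G09} obtained sharper bounds for Bonferroni-based procedures that do not exhaust their level.

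\citet{BS14} obtained informative bounds by modifying the Holm test. \citet{BKS} extended this approach to the graphical tests of \citet{B09}. Their Theorem~2.3 identifies the bounds as the limit of an iteration, and their Proposition~2.5 shows that they are informative. \citet{KB} treat group sequential graphs, and \citet{BK} develop more general projection algorithms.

The informative bounds for graphs are not compatible with the original test, and the loss cannot be tuned away. Indeed, in \citet{BKS} the shifted p-values $p_j(L_j)$ equal local levels that sum to $\alpha$. So the p-values of the rejected hypotheses sum to at most $\alpha$, whatever the information weight. For $\alpha=0.025$ and p-values $0.01$ and $0.02$, these bounds never reproduce the two rejections of the Holm test. That paper also leaves open how to use correlations and how to retain $\eps$-edges.

Our main result, Theorem~\ref{thm:main}, characterizes the tests that have compatible informative SCIs. It removes both the loss of rejections and the restriction to graphs or Bonferroni tests. The idea is that a false hypothesis is retained with positive probability. Any level that it would have passed on then goes unused, and this can pay for a positive bound. The difficulty is to make this work uniformly in $\theta$ for tests that exhaust $\alpha$. We need an assumption on the joint distribution, which \citet{BKS} do not. Theorem~\ref{thm:arb} shows what is possible without it.

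Section~\ref{sec:method} contains the construction and its properties, Section~\ref{sec:ex} gives examples, and Section~\ref{sec:disc} discusses the limitations. The longer proofs are in the Appendix.

\subsection{Monotone multiple test procedures}

A \emph{multiple test} consists of Borel sets $R_1,\dots,R_m$, and it rejects $H_j$ if $(X,A)\in R_j$. We always assume that the sections $\{x:(x,a)\in R_j\}$ are closed, and that
\[
R_j\subseteq\{x_j\ge r_j(a)\}
\]
for a real-valued Borel function $r_j$. Usually a rejection requires a non-negative estimate, and then $r_j=0$ will do.

The test is \emph{monotone} if $(x,a)\in R_j$ and $x'\ge x$ imply $(x',a)\in R_j$; compare \citet{LRS}. Every closed test with monotone local tests is monotone. Examples are the Holm, Hochberg, Hommel and Dunnett procedures, and graphical tests with Bonferroni, Simes or parametric local tests \citep{B09,B11}.

A monotone test rejects $H_j$ exactly when $x_j\ge c_j(x_{-j},a)$, where
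\[
c_j(x_{-j},a)=\inf\{x_j:(x,a)\in R_j\}\in[r_j(a),\infty]
\]
is non-increasing in the other estimates $x_{-j}$. We write FWER for the familywise error rate, whose control is always meant in the strong sense. Further, $\Phi$ is the standard normal distribution function, $\bPhi=1-\Phi$ and $z_\gamma=\bPhi^{-1}(\gamma)$.

\section{The method}\label{sec:method}

\subsection{Definition of confidence bounds}

\begin{assumption}\label{as:1}
We have $X=\theta+\eps$ with $\theta\in\rr^m$. The statistic $A$ is absent or takes values in an open subset of $\rr^d$. The pair $(\eps,A)$ has a density $f_\eta(x,a)$ that does not depend on $\theta$. The nuisance parameter $\eta$ ranges over a compact metric space, and $(\eta,x,a)\mapsto f_\eta(x,a)$ is positive and continuous.
\end{assumption}

For a monotone test, put
\[
\ell_j=X_j-c_j(X_{-j},A).
\]
This is the ordinary confidence bound at the critical value that the test finally applies to $H_j$. We will shrink it when it is positive. To obtain better bounds when everything is rejected, we also fix single-step critical values $b_j(a)\in(-\infty,\infty]$, Borel in $a$, with
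\begin{equation}\label{eq:b}
\alpha_b:=\max_\eta P_\eta\big(\eps_j\ge b_j(A)\text{ for some }j\big)<\alpha .
\end{equation}
The choice $b_j=\infty$ is allowed. Bonferroni critical values qualify if at least two of their levels are positive, because the corresponding events then overlap with positive probability.

\begin{definition}
Given increasing bijections $\psi_1,\dots,\psi_m$ of $[0,\infty)$, let
\begin{equation}\label{eq:L}
L_j=\begin{cases}
\ell_j&\text{if $H_j$ is retained},\\
\psi_j(\ell_j)&\text{if $H_j$ is rejected and some hypothesis is retained},\\
\max\{\psi_j(\ell_j),\,X_j-b_j(A)\}&\text{if all hypotheses are rejected}.
\end{cases}
\end{equation}
\end{definition}

These bounds are compatible and informative for any choice of the $\psi_j$. Indeed, $\ell_j$ is non-negative exactly on $R_j$ and finite exactly when $c_j<\infty$. It is non-decreasing in $X$, and strictly increasing in $X_j$ where it is finite. Moreover, increasing $X$ preserves the event that all hypotheses are rejected. So only the coverage is in question.

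\subsection{Coverage of the confidence bounds}

The quantitative part of the theorem concerns normal errors.

\begin{assumption}\label{as:2}
Given $A$, the vector $\eps$ is normal. Its mean is continuous in $(\eta,A)$, and its covariance matrix $\Sigma_\eta$ is continuous in $\eta$ and free of $A$. There are constants $C_0$ and $\sigma_j$ with
\[
P_\eta(\eps_j-r_j(A)\ge u)\le C_0e^{-u^2/(2\sigma_j^2)}\qquad\text{for all $u\ge0$ and all $\eta$}.
\]
\end{assumption}

If $\eps$ is centered normal and $r_j\ge0$, we may take for $\sigma_j$ the largest standard deviation of $\eps_j$. Let $\varsigma_j=\min_\eta(\Sigma_\eta^{-1})_{jj}^{-1/2}$ be the smallest conditional standard deviation of $\eps_j$ given $(\eps_{-j},A)$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:1} hold.
\begin{enumerate}[(a)]
\item A multiple test has a compatible and informative level-$\alpha$ SCI if and only if it is monotone and controls the FWER at level $\alpha$.
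\item For every such test and every $b$ satisfying \eqref{eq:b}, there are $\psi_1,\dots,\psi_m$ for which \eqref{eq:L} is a level-$\alpha$ SCI.
\item If Assumption~\ref{as:2} holds as well, there are constants $\kappa>0$ and $C<\infty$ such that one can take
\[
\psi_j(u)=\max\{\kappa u,\ \kappa_j(u-C)\},\qquad \kappa_j=\frac{\varsigma_j}{\sigma_j+\varsigma_j}.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. For a known covariance matrix and no auxiliary statistic, the slope $\kappa_j$ does not depend on the test or on $\alpha$. It depends only on the multiple correlation of $X_j$ with the other estimates, and it equals $1/2$ for independent estimates.

\subsection{Properties of the confidence bounds}

\begin{remark}
For a graphical Bonferroni test, the bounds of \citet{SB08} and \citet{G08} are \eqref{eq:L} with $\psi_j$ replaced by zero and with Bonferroni values $b_j$. Suppose that at least two of the levels defining $b$ are positive. Then Theorem~\ref{thm:main} improves these bounds uniformly. Our bounds are never smaller, and they are almost surely larger for every rejected hypothesis when some hypothesis is retained.
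\end{remark}

The slope in Theorem~\ref{thm:main}(c) cannot be raised in general.

\begin{proposition}\label{prop:slope}
Consider the Holm test for $m=2$ and standard bivariate normal errors with known correlation $\rho\in(-1,0]$. Put $\varsigma=\sqrt{1-\rho^2}$, so that $\kappa_1=\varsigma/(1+\varsigma)$. Let $L$ be a compatible level-$\alpha$ SCI.
\begin{enumerate}[(a)]
\item If $L_1\ge\psi(\ell_1)$ on $R_1$ for an increasing bijection $\psi$ of $[0,\infty)$, then $\psi(u)\le\kappa_1u+O(1)$ as $u\to\infty$.
\item If $\rho=0$ and $L$ is informative, then $L_1(x_1,x_2)\le x_1/2+O(1)$ as $x_1\to\infty$, for every $x_2<z_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta=(t,0)$ and $z'=z_{\alpha/2}$. The probability of rejecting $H_2$ is
\[
\alpha-P(z_\alpha\le X_2<z',\,X_1<z')\ge\alpha-\bPhi\big((t-2z')/\varsigma\big).
\]
As $H_2$ is retained when $X_2<z_\alpha$, coverage requires
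\[
P(L_1\ge t,\ X_2<z_\alpha)\le\bPhi\big((t-2z')/\varsigma\big).
\]
In (a), take $t=\psi(u)$. Since $\rho\le0$, the left side is at least $(1-\alpha)\bPhi(u+z'-t)$. In (b), take $t=L_1(x_1,x_2)$. The left side is then at least $P(x_2\le\eps_2<z_\alpha)\,\bPhi(x_1-t)$. For fixed $c>0$ and large $v$, the inequality $c\bPhi(w)\le\bPhi(v)$ forces $w\ge v-1$. For large $t$ this gives $u-t\ge t/\varsigma-O(1)$ and $x_1-t\ge t-O(1)$, respectively.
\end{proof}

We next turn to the setting of \citet{BKS}, in which only the marginal distributions are specified.

\begin{theorem}\label{thm:arb}
Let the model consist of all joint distributions with $X_j\sim N(\theta_j,1)$, $j=1,\dots,m$.
\begin{enumerate}[(a)]
\item Consider a graphical Bonferroni test with initial levels $\alpha_j$ summing to $\alpha$ and transition weights $g_{ij}$. It has a compatible and informative level-$\alpha$ SCI if and only if $\alpha_ig_{ij}=0$ for all $i\ne j$, that is, no level is ever passed on.
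\item Every monotone test that controls the FWER at some level $\alpha'<\alpha$ has a compatible and informative level-$\alpha$ SCI. It is given by $L_j=\min\{\ell_j,\kappa\ell_j\}$ for some $\kappa\in(0,1]$.
\end{enumerate}
\end{theorem}

Part (a) shows that some loss of rejections is unavoidable in this setting. Part (b) shows that it can be made arbitrarily small, which a choice of the information weight cannot achieve. Even for normal errors, Theorem~\ref{thm:main} needs the positive density.

\begin{proposition}\label{prop:sing}
For $m=3$, there are a compact family of singular correlation matrices and a monotone test that controls the FWER at level $\alpha$ in the corresponding normal model, but has no compatible and informative level-$\alpha$ SCI.
\end{proposition}

Both results are proved in Appendix~\ref{app:lim}.

\section{Examples}\label{sec:ex}

\subsection{Independent estimates}

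We say that a test \emph{ignores p-values above $\alpha$} if no decision changes when one standardized estimate varies within $(-\infty,z_\alpha)$. This holds for the Holm, step-down \v Sid\'ak, Hochberg and Hommel procedures and for the graphical tests above. For such tests a single explicit formula suffices.

\begin{proposition}\label{prop:ind}
Let $X_j\sim N(\theta_j,1)$ be independent. Consider a monotone test that controls the FWER at level $\alpha$ and ignores p-values above $\alpha$. Let $L_j$ solve
\begin{equation}\label{eq:ind}
\bPhi(X_j-L_j)=\lambda(L_j)\,\bPhi\big(c_j(X_{-j})\big),\qquad
\lambda(t)=\frac{\Phi(z_\alpha-\max\{t,0\})}{1-\alpha},
\end{equation}
with $L_j=-\infty$ if $c_j=\infty$. Then $L$ is a compatible and informative level-$\alpha$ SCI.
\end{proposition}

The proof is in Appendix~\ref{app:ind}. The function $\lambda$ plays the part of the information weight in \citet{BKS}. Here, however, the level it keeps for $H_j$ is not withheld from the other hypotheses.

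As an illustration, take the Holm test with $m=2$, $\alpha=0.025$ and $X=(4,1)$. The Bonferroni bounds are $(1.76,-1.24)$, and those of \citet{SB08} are $(0,-0.96)$. Formula \eqref{eq:ind} gives $(1.60,-0.96)$.

\subsection{Correlations, $\eps$-edges and unknown variances}

Theorem~\ref{thm:main} applies to normal estimates whose covariance matrix is nonsingular and known, or lies in a compact set of nonsingular matrices. It thus covers the weighted parametric and Simes tests of \citet{B11} whenever they control the FWER, whether or not they are consonant. It also covers graphs with $\eps$-edges, with all their rejections preserved.

Now suppose that the test depends only on $t$-statistics $X_j/S_j$, with correlations as above. Let $A$ be the pooled variance estimate, or the sample covariance matrix with at least $m$ degrees of freedom. For unit variances both assumptions hold. Take $b_j$ proportional to $S_j$ and $\psi_j(u)=\kappa u$. This choice is valid by Theorem~\ref{thm:main}(c), because lowering bounds preserves coverage. The bounds \eqref{eq:L} are then scale equivariant, so they are valid for all values of the variances.

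\subsection{Group sequential trials}

Suppose that the estimates at all planned analyses are unbiased and jointly normal with a nonsingular covariance matrix. Let $X$ be the final estimates, and let $A$ collect the differences between the interim and final estimates. Consider the graphical test of \citet{MB} with sequential p-values and nominal levels below $1/2$. It is monotone, and it rejects $H_j$ only if some estimate of $\theta_j$ is non-negative. Hence $r_j$ can be chosen so that $\eps_j-r_j(A)$ is the largest estimation error for $\theta_j$ over the stages. Both assumptions hold.

Apply Theorem~\ref{thm:main} with $b_j=\infty$ to the rejections made by the final stage. Let $\ell_j^{(k)}$ be defined like $\ell_j$, but from the rejections made by stage $k$. It uses only the data up to that stage, and $\ell_j^{(k)}\le\ell_j$. So the bounds \eqref{eq:L} formed from $\ell_j^{(k)}$ with the same $\psi_j$ cover $\theta$ simultaneously over all stages. At each stage they are informative and, unlike the informative bounds of \citet{KB}, compatible with the original test.

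\section{Discussion}\label{sec:disc}

Under Assumption~\ref{as:1}, the choice of a monotone test is never an obstacle to informative confidence bounds. The conflict between compatibility and information is real under arbitrary dependence, but there it is resolved by any reduction of the test level.

\paragraph{Restrictions and outlook.}
Outside Proposition~\ref{prop:ind}, the functions $\psi_j$ and the constants $\kappa$ and $C$ are not given in closed form. They depend on the test and the model, and the values from the proof may be very conservative. A sharper choice would need a numerical calibration at the design stage. We do not claim that the bounds are admissible, or that they always exceed those of \citet{BKS}. The slope $\kappa_j$ is shown to be optimal only in the sense of Proposition~\ref{prop:slope}. Discrete data are not covered.

\appendix
\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

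Fix a monotone test with FWER at most $\alpha$, and fix $b$. We identify a set of data with the event that $(X,A)$ lies in it. By Assumption~\ref{as:1}, the null sets of every distribution in the model are the Lebesgue null sets. By Scheff\'e's lemma, the density of $(X,A)$ is continuous in $(\theta,\eta)$ in the $L^1$ norm. In particular,
\[
\pi(B):=\max_\eta P_{0,\eta}(B)
\]
is attained for every Borel set $B$.

\subsection{Reduction to non-negative parameters}\label{app:red}

Let $\theta^+$ be the component-wise positive part of $\theta$, and let $X^+=\theta^++\eps\ge X$. Suppose that $L_j(X,A)\ge\theta_j$. If $\theta_j>0$, monotonicity gives $L_j(X^+,A)\ge\theta_j^+$. If $\theta_j\le0$, then $\ell_j\ge\theta_j$, and so
\[
X_j^+=\eps_j\ge c_j(X_{-j},A)\ge c_j(X^+_{-j},A).
\]
Again $L_j(X^+,A)\ge0=\theta_j^+$. It therefore suffices to prove coverage for $\theta\ge0$.

Write $h_j=\psi_j^{-1}$. We only consider functions with $h_j(t)\ge t$. For $\theta\ge0$, non-coverage implies one of the events
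\begin{gather*}
E_j=\{\ell_j\ge h_j(\theta_j)\}\subseteq R_j,\qquad j=1,\dots,m,\\
E_0=R_1\cap\dots\cap R_m\cap\{\eps_j\ge b_j(A)\text{ for some }j\}.
\end{gather*}
Since $c_j\ge r_j$, we have
\begin{equation}\label{eq:E}
E_j\subseteq\{\eps_j-r_j(A)\ge h_j(\theta_j)-\theta_j\}\subseteq\{\eps_j\ge r_j(A)\},\qquad j\ge1.
\end{equation}

\subsection{Limiting rejection regions}

For $j\in I\subseteq\{1,\dots,m\}$, let $c_j^I$ be the decreasing limit of $c_j$ as all $x_l$ with $l\notin I$ tend to $\infty$. Put
\[
R_j^I=\{x_j\ge c_j^I\},\qquad U_I=\bigcup_{j\in I}R_j^I,\qquad U_\emptyset=\emptyset.
\]
These sets are increasing in $x$ and depend only on $(x_I,a)$. For $j\in I\subseteq J$ we have $R_j\subseteq R_j^J\subseteq R_j^I$.

We call $I$ \emph{exact} if $\pi(U_I)=\alpha$. An exact set $K$ is a \emph{core} if no proper subset $K'$ has $U_{K'}=U_K$ a.e. Cores are non-empty, and every exact $I$ contains a core $K$ with $U_K=U_I$ a.e. For a core $K$ and $i\in K$, define
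\[
W_i=\bigcup_{l\in K\setminus\{i\}}R_l^K\quad\text{if }|K|\ge2,\qquad
W_i=\{x_i\ge b_i(a)\}\quad\text{if }K=\{i\}.
\]

\begin{lemma}\label{lem:U}
\begin{enumerate}[(a)]
\item $\pi(U_I)\le\alpha$ for every $I$.
\item If $I$ is exact and $U_I\subseteq U_J$ a.e., then $U_I=U_J$ a.e.
\item If $K$ is a core and $i\in K$, then $R_i^K\setminus W_i$ has positive measure.
\item Let $K$ be a core and $k\notin K$. If $R_k\setminus U_K$ has positive measure, then so does
\[
V_k=U_K\setminus\bigcup_{l\in K}R_l^{K\cup\{k\}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\theta_l=0$ for $l\in I$ and $\theta_l=n$ otherwise. If $\eps_j>c_j^I(\eps_{I\setminus\{j\}},A)$ for some $j\in I$, the true hypothesis $H_j$ is rejected for all large $n$. Equality has probability zero. The claim follows from Fatou's lemma and FWER control.

(b) Choose $\eta$ with $P_{0,\eta}(U_I)=\alpha$. By (a), $P_{0,\eta}(U_J\setminus U_I)=0$.

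(c) If $K=\{i\}$, then $\pi(R_i^K)=\alpha>\alpha_b\ge\pi(W_i)$. If $|K|\ge2$ and the difference were null, then $U_K\subseteq W_i\subseteq U_{K\setminus\{i\}}$ a.e. By (b), this contradicts the minimality of $K$.

(d) If $V_k$ is null, then $U_K\subseteq U_{K\cup\{k\}}$ a.e. By (b), it follows that $R_k\subseteq U_{K\cup\{k\}}=U_K$ a.e.
\end{proof}

\subsection{Events on which level remains unused}

\begin{lemma}\label{lem:G}
There are a constant $\beta>0$ and non-increasing functions $s_k:[0,\infty)\to(0,1]$, not depending on $h_1,\dots,h_m$, with the following property. Let $K$ be a core, let $\theta\ge0$ satisfy $\theta_l\le1$ for $l\in K$, and let $\eta$ be arbitrary.
\begin{enumerate}[(a)]
\item For each $i\in K$ there is an event $G\subseteq U_K$, disjoint from $E_0,\dots,E_m$, with $P_{\theta,\eta}(G)\ge\beta\min\{1,h_i(\theta_i)\}$.
\item For each $k\notin K$ such that $R_k\setminus U_K$ has positive measure, there is an event $G_k\subseteq U_K$, disjoint from all $E_l$ with $l\in\{0,\dots,m\}\setminus\{k\}$, with $P_{\theta,\eta}(G_k)\ge s_k(\theta_k)$.
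\end{enumerate}
\end{lemma}

\begin{proof}
For an index set $J$, let $\theta^J$ equal $\theta$ on $J$ and zero elsewhere, and put $Y^J=\theta^J+\eps$. Thus $Y^J_l=X_l$ for $l\in J$ and $Y^J_l=\eps_l$ otherwise. Let
\[
Z_J=\{(x,a):x_l<\min\{r_l(a),b_l(a)\}\text{ for all }l\notin J\}.
\]
If $(Y^J,A)\in Z_J$, then by \eqref{eq:E} no $E_l$ with $l\in\{1,\dots,m\}\setminus J$ occurs. A set of positive measure that depends only on $(x_J,a)$ meets $Z_J$ in positive measure.

(a) For fixed $(x_{-i},a)$, the section of $R_i^K\setminus W_i$ is empty or an interval with left endpoint $c_i^K$. By Lemma~\ref{lem:U}(c), Fubini's theorem and inner regularity, there are $w>0$ and a compact set $\Gamma$ of points $(x_{-i},a)$, of positive measure, such that $c_i^K$ is bounded on $\Gamma$ and
\[
(x_{-i},a)\in\Gamma,\quad 0\le x_i-c_i^K<w\quad\Longrightarrow\quad(x,a)\in Z_K\setminus W_i .
\]
Define
\[
G=\big\{(Y^K_{-i},A)\in\Gamma,\ \ 0\le X_i-c_i^K<\min\{w,h_i(\theta_i)\}\big\}.
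\]
Then $G\subseteq R_i^K\subseteq U_K$. We check that no $E_l$ occurs on $G$.
\begin{itemize}
\item $E_i$ fails because $\ell_i\le X_i-c_i^K<h_i(\theta_i)$.
\item For $l\in K\setminus\{i\}$, $E_l$ fails because $R_l\subseteq W_i$. This also excludes $E_0$ if $|K|\ge2$.
\item For $l\notin K$, $l\ge1$, $E_l$ fails because $(Y^K,A)\in Z_K$.
\item If $K=\{i\}$, then $\eps_i\le X_i<b_i(A)$ and $\eps_l<b_l(A)$ for $l\ne i$, so $E_0$ fails.
\end{itemize}
The density $f_\eta(x-\theta^K,a)$ of $(Y^K,A)$ is bounded away from zero on compact sets, uniformly in $\eta$ and $\theta^K\in[0,1]^m$. This gives the probability bound. There are finitely many pairs $(K,i)$, so one $\beta$ serves for all.

(b) Put $J=K\cup\{k\}$. By Lemma~\ref{lem:U}(d), there is a compact set $\Gamma'\subseteq V_k\cap Z_J$ of positive measure $|\Gamma'|$. Let $G_k=\{(Y^J,A)\in\Gamma'\}$. Since $V_k$ depends only on $(x_J,a)$, we have $G_k\subseteq V_k\subseteq U_K$. On $G_k$, no $H_l$ with $l\in K$ is rejected. This excludes $E_0$ and these $E_l$. The remaining $E_l$ with $l\ne k$ are excluded by $Z_J$. Finally, $P_{\theta,\eta}(G_k)$ is at least the value at $t=\theta_k$ of
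\begin{equation}\label{eq:s}
|\Gamma'|\,\min f_\eta(x-u,a)>0.
\end{equation}
Here the minimum is over all $\eta$, all $(x,a)\in\Gamma'$, and all $u$ with $u_K\in[0,1]^K$, $u_k\in[0,t]$ and $u_l=0$ for $l\notin J$. Let $s_k(t)$ be the minimum of $1$ and the values \eqref{eq:s} for the finitely many relevant cores.
\end{proof}

\subsection{Proof of Part (b)}

Let $\omega(t)$ be the largest total variation distance between the distributions of $(u+\eps,A)$ and $(\eps,A)$, over all $u\in[0,t]^m$ and all $\eta$. Let
\[
\tau_j(v)=\max_\eta P_\eta(\eps_j-r_j(A)\ge v).
\]
By $L^1$ continuity and compactness, $\omega(t)\to0$ as $t\to0$. By Dini's theorem, $\tau_j(v)\to0$ as $v\to\infty$.

Choose $\gamma>0$ such that $\alpha_b\le\alpha-2\gamma$ and $\pi(U_I)\le\alpha-2\gamma$ for every non-exact $I$. Choose $\delta\in(0,1]$ with $\omega(\delta)\le\min\{\gamma,\beta/2\}$. We require $h_j(t)\ge t$ and
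\begin{align}
h_j(t)&\ge2\omega(t)/\beta&&\text{for }0\le t\le\delta,\label{eq:h1}\\
\tau_j\big(h_j(t)-t\big)&\le\frac{\min\{\gamma,s_j(t)\}}{2m}&&\text{for }t>\delta.\label{eq:h2}
\end{align}
These conditions are implied by a lower bound on $h_j$ that is locally bounded, vanishes at zero and is continuous there. So they are met by some increasing bijection $h_j$ of $[0,\infty)$.

Fix $\theta\ge0$ and $\eta$, write $P=P_{\theta,\eta}$, and let $I=\{l:\theta_l\le\delta\}$. By \eqref{eq:E} and \eqref{eq:h2},
\begin{equation}\label{eq:large}
P(E_k)\le\frac{\min\{\gamma,s_k(\theta_k)\}}{2m}\qquad\text{for }k\in\{1,\dots,m\}\setminus I.
\end{equation}

\emph{Case 1: $I$ is not exact.} If $I\ne\emptyset$, then $E_0$ and all $E_l$ with $l\in I$ are contained in $U_I$. This set depends only on $(x_I,a)$, so
\[
P(U_I)\le\pi(U_I)+\omega(\delta)\le\alpha-\gamma.
\]
If $I=\emptyset$, then $P(E_0)\le\alpha_b\le\alpha-\gamma$. In both situations, the remaining events add at most $\gamma/2$ by \eqref{eq:large}.

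\emph{Case 2: $I$ is exact.} Take a core $K\subseteq I$ with $U_K=U_I$ a.e. Let $M$ be the set of $k$ for which $R_k\setminus U_K$ has positive measure. Then $M\cap I=\emptyset$. The event
\[
N=E_0\cup\bigcup_{l\in\{1,\dots,m\}\setminus M}E_l
\]
is almost surely contained in $U_K$. Let $i\in K$ maximize $\theta_l$ over $K$, and put $t=\theta_i\le\delta$. Then $P(U_K)\le\alpha+\omega(t)$.

The events $G$ (for this $i$) and $G_k$, $k\in M$, of Lemma~\ref{lem:G} all lie in $U_K\setminus N$. By \eqref{eq:h1} and the choice of $\delta$, we have $P(G)\ge2\omega(t)$. Put $s=\max_{k\in M}s_k(\theta_k)$, with $s=0$ if $M=\emptyset$. Then
\[
P(N)\le\alpha+\omega(t)-\max\{2\omega(t),s\}\le\alpha-s/2 .
\]
By \eqref{eq:large}, the events $E_k$, $k\in M$, add at most $s/2$. In both cases the probability of non-coverage is at most $\alpha$. \qed

\subsection{Proof of Parts (a) and (c)}

Sufficiency in (a) follows from (b) with $b_j=\infty$. Conversely, let $L$ be a compatible and informative level-$\alpha$ SCI. Rejecting a true hypothesis implies non-coverage, so the FWER is at most $\alpha$. Let $(x,a)\in R_j$ and $x'\ge x$, and let $e_j$ be the $j$th unit vector. By Definition~\ref{def:inf}(b), $(x'+ue_j,a)\in R_j$ for all $u>0$. The sections of $R_j$ are closed, so $(x',a)\in R_j$.

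For (c), let $C_1,\dots,C_4$ denote sufficiently large constants, and write $\|u\|_\eta=(u^\top\Sigma_\eta^{-1}u)^{1/2}$. Given $A$, a shift by $u$ changes the distribution of $\eps$ by at most $\|u\|_\eta$ in total variation. Hence $\omega(t)\le C_1t$.

In \eqref{eq:s}, the marginal density of $A$ is bounded away from zero and the conditional mean of $\eps$ is bounded. Also $\|u_ke_k\|_\eta\le t/\varsigma_k$. The triangle inequality gives
\[
s_k(t)\ge C_2^{-1}\exp\{-(t/\varsigma_k+C_2)^2/2\}.
\]
By the tail bound in Assumption~\ref{as:2}, condition \eqref{eq:h2} therefore holds as soon as
\[
h_j(t)\ge t+\sigma_jt/\varsigma_j+C_3=t/\kappa_j+C_3\qquad\text{for }t>\delta.
\]
Condition \eqref{eq:h1} holds if $h_j(t)\ge C_4t$ on $[0,\delta]$. For small $\kappa$ and large $C$, the function $h_j(t)=\min\{t/\kappa,\ t/\kappa_j+C\}$ meets both requirements and $h_j(t)\ge t$. Its inverse is the stated $\psi_j$. \qed

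\section{Proof of Proposition~\ref{prop:ind}}\label{app:ind}

The left side of \eqref{eq:ind} increases strictly from $0$ to $1$ as a function of $L_j$, and the right side is non-increasing. So the solution is unique when $c_j<\infty$. It is strictly increasing in $X_j$ and non-increasing in $c_j$. It is non-negative exactly when $X_j\ge c_j$, and it equals $\ell_j$ otherwise. Thus $L$ is compatible and informative, and Section~\ref{app:red} allows us to assume $\theta\ge0$.

With the notation of Appendix~\ref{app:main}, define
\[
F_l^I=\{\bPhi(X_l-\theta_l)\le\lambda(\theta_l)\bPhi(c_l^I)\},\qquad
Q(I,\theta)=P_\theta\Big(\bigcup_{l\in I}F_l^I\Big).
\]
The probability of non-coverage is $Q(\{1,\dots,m\},\theta)$. If $\theta_I=0$, then $Q(I,\theta)=P_0(U_I)\le\alpha$ by Lemma~\ref{lem:U}(a).

Let $j\in I$ have $t=\theta_j>0$, and write $\lambda=\lambda(t)$. Let $\theta'$ be $\theta$ with its $j$th component set to zero. We claim that
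\begin{equation}\label{eq:mix}
Q(I,\theta)\le\lambda\,Q(I,\theta')+(1-\lambda)\,Q(I\setminus\{j\},\theta).
\end{equation}
Induction on the number of positive components of $\theta_I$ then gives $Q\le\alpha$.

Condition on $X_{-j}$. The union of the $F_l^I$ over $l\in I\setminus\{j\}$ is increasing in $X_j$, and constant for $X_j<z_\alpha$. Up to an endpoint, it therefore equals $\{X_j\ge v\}$ with $v\in\{-\infty\}\cup[z_\alpha,\infty]$. If $v<\infty$, some $F_l^{I\setminus\{j\}}$ occurs. So \eqref{eq:mix} follows from
\[
\max\{\bPhi(v-t),\lambda\bPhi(c_j^I)\}\le\lambda\max\{\bPhi(v),\bPhi(c_j^I)\}+(1-\lambda)\mathbf 1\{v<\infty\}.
\]
This is clear for $v=\pm\infty$. For $z_\alpha\le v<\infty$, the log-concavity of $\Phi$ gives
\[
\frac{\Phi(v-t)}{\Phi(v)}\ge\frac{\Phi(z_\alpha-t)}{\Phi(z_\alpha)}=\lambda.
\]
Hence $\bPhi(v-t)\le\lambda\bPhi(v)+1-\lambda$, as required. \qed

\section{Proofs of Theorem~\ref{thm:arb} and Proposition~\ref{prop:sing}}\label{app:lim}

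\subsection{Proof of Part (a) of Theorem~\ref{thm:arb}}

If no level is passed on, the weighted Bonferroni bounds have the required properties. Otherwise, assume without loss of generality that $\alpha_1g_{12}>0$, and let $L$ be compatible and informative.

Put $y=(z_{\alpha_1}+\alpha_1g_{12},0,\dots,0)$. Since $H_1$ is rejected at $(z_{\alpha_1},0,\dots,0)$, we have $L_1(y)>0$. Choose $t\in(0,L_1(y)]$ so small that $q=\bPhi(z_{\alpha_1}-t)$ satisfies $q+\alpha-\alpha_1<1/2$. Note that $q>\alpha_1$.

We construct a distribution with $\theta=(t,0,\dots,0)$. Let $T$ be uniform on $(0,1)$, and put $X_1=t+\bPhi^{-1}(T)$. Then
\[
\Omega_1=\{T\le q\}=\{X_1\ge z_{\alpha_1}\}.
\]
Choose disjoint events $\Omega_2,\dots,\Omega_m$ outside $\Omega_1$ with probabilities $\alpha_2,\dots,\alpha_m$. For $j\ge2$, let $p_j$ be a uniform variable with $p_j\le\alpha_j$ on $\Omega_j$ and $p_j=\alpha_j+q-T$ on $\Omega_1$. Put $X_j=\bPhi^{-1}(p_j)$.

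On $\Omega_j$, $j\ge2$, the true hypothesis $H_j$ is rejected. On $\Omega_1$ we have $X_j>0$ for all $j\ge2$, and there are two possibilities.
\begin{itemize}
\item If $X_1>y_1$, then $L_1\ge L_1(y)\ge t$.
\item If $X_1\le y_1$, then $q-T\le\alpha_1g_{12}$, because the normal density is less than $1$. So $p_2\le\alpha_2+\alpha_1g_{12}$, and the true hypothesis $H_2$ is rejected after $H_1$.
\end{itemize}
Thus non-coverage has probability at least $q+\alpha-\alpha_1>\alpha$. \qed

\subsection{Proof of Part (b) of Theorem~\ref{thm:arb}}

Apply Lemma~\ref{lem:U}(a) to independent errors and $I=\{j\}$. It shows that $c_j\ge0$. Put $\delta=(\alpha-\alpha')/(2m)$, and choose $\kappa\in(0,1)$ with $\bPhi((1/\kappa-1)\delta)\le\delta$. The reduction of Section~\ref{app:red} is pathwise, so we may assume $\theta\ge0$. Let $I=\{j:\theta_j\le\delta\}$.

For $j\in I$, the total variation distance between $N(\theta_j,1)$ and $N(0,1)$ is at most $\delta$. On an extended probability space there are therefore $X_j'\sim N(0,1)$ with $P(X_j'\ne X_j)\le\delta$. Put $X_j'=X_j$ for $j\notin I$. The distribution of $X'$ belongs to the model, and under it all $H_j$ with $j\in I$ are true. Hence
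\[
P\big(L_j\ge\theta_j\text{ for some }j\in I\big)\le P\Big(X\in\bigcup_{j\in I}R_j\Big)\le\alpha'+m\delta.
\]
For $j\notin I$, the event $L_j\ge\theta_j$ implies $\eps_j\ge(1/\kappa-1)\delta$, which has probability at most $\delta$. The total is at most $\alpha'+2m\delta=\alpha$. \qed

\subsection{Proof of Proposition~\ref{prop:sing}}

Let $\eps_2,\eps_3$ be independent standard normal, and let
\[
\eps_1=\eps_2\cos\phi+\eps_3\sin\phi,\qquad\phi\in[0,\phi_0].
\]
Write $z=z_\alpha$. For a sufficiently large $b\ge z_{\alpha/2}$, there is $c>z$ with
\[
(\Phi(c)-\Phi(z))\Phi(-1)=(1/2-\alpha)\bPhi(b).
\]
Take $r>\max\{c,z_{\alpha/2}\}$ and define
\begin{gather*}
R_1=\{x_1\ge r\},\qquad R_3=\{x_2\ge0,\ x_3\ge b\},\\
R_2=\{x_2\ge c\}\cup\{x_1\ge z,\ x_2\ge z,\ x_3\ge-1\}.
\end{gather*}
Let $U$ be $R_2\cup R_3$ with the condition on $x_1$ removed. By the choice of $c$, we have $P(U)=\alpha$ when $\theta_2=\theta_3=0$.

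\emph{FWER control.} By monotonicity we may set the parameters of all true hypotheses to zero. If $H_1$ is false, control follows from $R_2\subseteq\{x_2\ge z\}$, $b\ge z$ and $P(U)=\alpha$. If $H_2$ is false, it follows from Bonferroni's inequality.

Now let $H_1$ and $H_2$ be true. Put $U'=U$ if $H_3$ is true, and $U'=\{x_2\ge z\}$ otherwise. In both cases $P(U')=\alpha$. A false rejection outside $U'$ requires $\eps_1\ge r$ and $\eps_2<c$. This has probability at most $\bPhi((r-c)/\sin\phi)$, read as zero for $\phi=0$. On the other hand, no false rejection occurs on
\[
\{z\le\eps_2<\min\{c,\,z+\tfrac12\sin\phi\},\ -1\le\eps_3\le-\tfrac12\}\subseteq U',
\]
because there $\eps_1<z$. The probability of this event is at least a positive multiple of $\sin\phi$. So the FWER is at most $\alpha$ if $\phi_0$ is small.

\emph{Non-existence.} Let $L$ be compatible and informative. Put $y=(r+1,-1,0)$ and $t=L_1(y)>0$. Choose $\phi\in(0,\phi_0]$ with $t+z\cos\phi-\sin\phi\ge z$, and take $\theta=(t,0,0)$. Then $X_2\ge z$ and $X_3\ge-1$ imply $X_1\ge z$. Hence $H_2$ or $H_3$ is rejected on all of $U$, an event of probability $\alpha$. The event $\{X\ge y,\ X_1>y_1,\ X_2<0\}$ is disjoint from $U$ and has positive probability, because $\sin\phi>0$. On it we have $L_1\ge t=\theta_1$. So the probability of non-coverage exceeds $\alpha$. \qed

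\end{document}
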